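# Inner shadows and lensing bands of black bounces and hairy black holes: optimal bounds from the energy conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ray tracing has shown that several black bounces have wider lensing regions than the Schwarzschild solution with the same critical impact parameter. We prove that, inside the critical curve, this is a general law. For every static, spherically symmetric, asymptotically flat black hole obeying the dominant energy condition, each captured light ray sweeps at least the Schwarzschild angle. Equality for one ray forces the exterior to be Schwarzschild. The same holds under a second set of conditions, which allows violations of the null energy condition and includes the black bounces with a horizon. In both classes Schwarzschild has the largest inner shadow, and the narrowest inner part of every lensing band, at every inclination. The statement fails under the weak or the null energy condition alone, and we find the optimal bounds that replace it. For a face-on disk, the optimal upper bounds on the ratio of inner shadow radius to critical radius are about 0.55 (dominant), 0.57 (weak) and 0.75 (null).

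## I. Introduction

The Event Horizon Telescope image of M87* [1] made the optical appearance of a black hole a measurable quantity. When the light comes from a thin disk, the picture is a superposition of images formed by rays that cross the disk once, twice, and so on. These accumulate at the critical curve, of radius $b_c$ [2]. Their brightness depends on the plasma, but the regions available to them, called lensing bands, depend only on the geometry [3,4]. So does the inner shadow, the dark patch of rays that reach the horizon without meeting the disk [5,6]. Its size relative to the critical curve has been proposed as a probe of black hole parameters [6,7].

Guerrero, Olmo, Rubiera-Garcia and Sáez-Chillón Gómez [8] computed these regions for the black bounces of Simpson and Visser [9], which share the Schwarzschild value of $b_c$. For a face-on disk and four values of the bounce parameter, they found that the lensed and photon ring regions broaden. Their examples also show a smaller inner shadow. Similar calculations have since been made for charged [10] and rotating [11] black bounces, and for many other metrics [12]. Each concerns particular solutions.

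Model-independent results have been obtained from the energy conditions. They bound the photon sphere radius and $b_c$ in terms of the mass or the horizon radius [13–16], and they bound the Lyapunov exponent of the photon sphere [17,18]. The closest to our problem is that of Kumar Walia, Georgiev and Chan [18]: the demagnification exponent of the rings is at most its Schwarzschild value exactly when the tangential null energy condition holds at the photon sphere. This controls the limit of infinite image order. The inner shadow and the first bands depend on the whole exterior, and we know of no earlier comparison theorem for them.

The aim of this work is to prove such a theorem, for all orders and inclinations, with any number of photon spheres and with optimal constants. The obstacle is that the effective potential can fall more steeply than the Schwarzschild one, so the integrands cannot be compared point by point. We show that any extra steepness requires extra path length, and that the angle gained along this length outweighs the angle lost.

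In Sec. II we introduce the geometries and write the field equations in a variable adapted to light rays. In Sec. III we state and prove the bounds on the swept angle. In Sec. IV we apply them to thin disks, and prove the broadening found in [8] for the whole range of black bounces considered there. Sec. V discusses the scope of the results.

## II. Black bounces and general black holes

### A. Geometry and horizons

The static region of a spherically symmetric space-time can be written as

$$g_{\mu\nu}dx^\mu dx^\nu=-A(x)\,dt^2+\frac{dx^2}{A(x)}+r^2(x)\,d\Omega^2 . \tag{1}$$

By a *black hole* we mean a metric (1) on $x>x_h$ with the following properties:

- $A$ and $r$ are $C^1$ and piecewise $C^2$ on $[x_h,\infty)$, and $r>0$ there.
- $A(x_h)=0$, and $A>0$ for $x>x_h$. The horizon may be degenerate.
- $A\to1$ and $r_x\to1$ as $x\to\infty$.

Einstein's equations give the density and the radial and tangential pressures:

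$$\begin{aligned}
8\pi r^2\rho&=1-Ar_x^2-rA_xr_x-2Arr_{xx},\\
8\pi r^2p_r&=-1+Ar_x^2+rA_xr_x,\\
8\pi r^2p_t&=\tfrac12r^2A_{xx}+rA_xr_x+Arr_{xx}.
\end{aligned}\tag{2}$$

In another metric theory, Eq. (2) defines an effective source to which our results apply. The null energy condition (NEC) is $\rho+p_r\ge0$ and $\rho+p_t\ge0$. The weak one (WEC) adds $\rho\ge0$. The dominant one (DEC) is $\rho\ge|p_r|,|p_t|$. All conditions are imposed only outside the horizon.

The black bounces [9] have $A=1-2M/r$ and $r^2=x^2+a^2$. They are black holes in the above sense for $a\le2M$, and traversable wormholes for $a>2M$. For $a>0$ they violate the NEC, because $\rho+p_r<0$. However, Eq. (2) also gives

$$\rho+p_t=\frac{3Ma^2}{8\pi r^5},\qquad \rho-p_r=\frac{4Ma^2}{8\pi r^5},\qquad \rho+p_r+2p_t=\frac{2Ma^2}{8\pi r^5}. \tag{3}$$

The signs of these three combinations are all that our main theorem needs.

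### B. Geodesic equations

A ray with impact parameter $b$ obeys $|d\phi/dx|=b/(r^2\sqrt{1-b^2V})$, where $V=A/r^2$. It is captured if $b<b_c=(\max V)^{-1/2}$. **We use units in which $b_c=1$**, so all comparisons are made at equal critical radius.

Introduce the Mino time [19] of a radial ray,

$$s=\int_{x_h}^x\frac{dx}{r^2}\in[0,L),$$

where $L$ is finite. The potential vanishes at $s=0$ and $s=L$, and has maximum 1. Let $s_-\le s_+$ be the first and last points at which $V=1$. The angle swept by a captured ray is

$$\Psi(b)=\int_0^LG(V)\,ds,\qquad G(V)=\frac{b}{\sqrt{1-b^2V}},\qquad 0<b<1. \tag{4}$$

It increases strictly from $0$ to $\infty$. The divergence at $b=1$ follows from $1-V=O((s-s_+)^2)$.

Let a prime denote $d/ds=r^2\,d/dx$, and define

$$f=\frac{r'}{r}=rr_x,\qquad E=8\pi r^2\rho,\qquad P=8\pi r^2p_r,\qquad T=8\pi r^2(\rho+p_t).$$

Using $A_x=V'+2fV$ and $f'=f^2+r^3r_{xx}$, Eq. (2) becomes

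$$P=3f^2V+fV'-1, \tag{5}$$

$$E+P=2V(f^2-f'), \tag{6}$$

$$T=1+\tfrac12V''+fV'. \tag{7}$$

It also gives the differential form of the Komar mass formula,

$$A''=8\pi r^4(\rho+p_r+2p_t). \tag{8}$$

For the Schwarzschild solution, put $z=3M/r\in(0,3/2)$. The values of $V$, $s$ and $V'$ are then, respectively,

$$v(z)=z^2(3-2z),\qquad S(z)=\tfrac{\sqrt3}{2}(3-2z),\qquad W(z)=2\sqrt3\,z(z-1). \tag{9}$$

We also have $f=f_S\equiv1/(\sqrt3z)$ and $1-v=(1-z)^2(1+2z)$.

## III. Ray tracing of captured light

### A. Bounds on the swept angle

Define three reference angles:

$$\begin{aligned}
\Psi_S(b)&=\sqrt3\int_0^{3/2}G(v(z))\,dz,\qquad\quad \Psi_{\rm null}(b)=\sqrt3\int_0^{1}G(v(z))\,dz,\\
\Psi_{\rm weak}(b)&=\Psi_{\rm null}(b)+\int_0^1U_*\,G(U_*^2)\,d\tau,\qquad U_*(\tau)=(1-\tau)e^\tau .
\end{aligned}\tag{10}$$

The first is the Schwarzschild angle, and the second is the part of it swept outside $r=3M$.

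**Theorem 1.** *Suppose that a black hole satisfies*

$$\rho+p_t\ge0,\qquad \rho\ge p_r, \tag{11}$$

*and that one of the following holds throughout its exterior:*

$$\text{(a)}\quad\rho+p_r\ge0,\qquad\qquad\text{(b)}\quad\rho+p_r+2p_t\ge0 .$$

*Then $\Psi(b)\ge\Psi_S(b)$ for all $0<b<1$. If equality holds for one $b$, the exterior is Schwarzschild.*

Case (a) contains every black hole obeying the DEC. By Eq. (3), case (b) contains the black bounces with $a\le2M$.

**Theorem 2.** *For each $0<b<1$, the infimum of $\Psi(b)$ is $\Psi_{\rm weak}(b)$ among black holes obeying the WEC, and $\Psi_{\rm null}(b)$ among those obeying the NEC. Moreover, $\Psi_{\rm null}<\Psi_{\rm weak}<\Psi_S$.*

In particular, the hypothesis $\rho\ge p_r$ in case (a) cannot be weakened to $\rho\ge0$.

### B. A constraint carried outwards from the horizon

As in Hod's work on photon spheres [13], we first propagate an inequality from the horizon. The quantity we use involves the length $s$. Let $\Phi(s,V)$ be the positive root of

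$$V\left(\Phi^2+\frac{\Phi}{s}\right)=1 .$$

At fixed $V$, the inverse function $s=V\Phi/(1-V\Phi^2)$ is increasing and convex. Hence $\Phi$ is increasing and concave in $s$, with

$$\partial_s\Phi=\frac{(1-V\Phi^2)^2}{V(1+V\Phi^2)} . \tag{12}$$

**Lemma 1.** *Under the hypotheses of Theorem 1, $f\le\Phi(s,V)$. In case (b), we also have*

$$2f+\frac{V'}{V}\ge\frac1s . \tag{13}$$

Both statements are equalities for Schwarzschild, as follows from Eq. (9).

*Proof.* In case (b), Eq. (8) shows that $A$ is convex in $s$. Since $A(0)=0$, we get $A'/A\ge1/s$, which is Eq. (13).

Now set $F=s(1-f^2V)-fV$. Equations (5) and (6) give

$$2Vf'+fV'=1-f^2V-E,\qquad (fV)'=1-2f^2V-\tfrac12(E-P).$$

Substituting these into $F'$ yields

$$(rF)'=r\left[\tfrac12(E-P)+sfE\right]. \tag{14}$$

Suppose that $f>\Phi$ on a maximal interval $(s_1,s_2)$. On it $f>0$ and $F<0$. Also $F(s_1)=0$, because either $s_1=0$ or $f=\Phi$ there.

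We claim that $E\ge0$ on this interval. In case (a) this follows from $E\ge|P|$. In case (b), Eqs. (5) and (13) give

$$E\ge P\ge V(f^2+f/s)-1>0 .$$

Thus $rF$ is nondecreasing by Eq. (14), which contradicts $F<0$. ∎

### C. The outer part of the ray under the NEC

**Lemma 2.** *The NEC implies $f\ge1/(L-s)$ and*

$$\int_{s_+}^LG(V)\,ds\ge\Psi_{\rm null}(b). \tag{15}$$

*Equality in Eq. (15) requires $L-s_+=\sqrt3$ and $V=v((L-s)/\sqrt3)$ for $s\ge s_+$.*

*Proof.* The radial NEC is $r_{xx}\le0$, so $r_x\ge1$ and $f>0$. Equation (6) gives $(1/f)'\ge-1$, and $1/f\to0$ as $s\to L$. Hence $f\ge1/w$, where $w=L-s$.

Put $w_c=L-s_+$. Wherever $V'<0$, Eq. (7) gives $(V'/w^2)'\ge-2/w^2$. For $s>s_+$, integrate from the preceding zero of $V'$, which lies at or beyond $s_+$. We obtain

$$-V'\le2w(1-w/w_c).$$

This also holds trivially where $V'\ge0$. A second integration gives

$$1-V\le\frac{w_c^2}{3}\,[1-v(\zeta)],\qquad \zeta=\frac{w}{w_c}.$$

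Letting $\zeta\to0$ shows that $w_c^2\ge3$. Therefore

$$\int_{s_+}^LG\,ds\ \ge\int_0^1\frac{b\,d\zeta}{\sqrt{(1-b^2)/w_c^2+b^2[1-v(\zeta)]/3}}\ \ge\ \Psi_{\rm null}(b).$$

Equality in the second step forces $w_c^2=3$. Equality in the first then forces $V=v(\zeta)$. ∎

### D. Extra steepness requires extra length

We match each point of the black hole with the Schwarzschild point that has the same potential and lies on the same side of the maximum. That is, we define $z(s)$ by $v(z)=V(s)$, taking $z>1$ for $s<s_-$ and $z<1$ for $s>s_+$. On $[s_-,s_+]$ we set $z=1$.

The quantities $S$ and $W$ of Eq. (9) are now continuous functions of $s$. The derivative $\nu=dS/ds$ vanishes on $(s_-,s_+)$, and outside $[s_-,s_+]$ it is

$$\nu=V'/W .$$

The potential is steeper than the Schwarzschild one where $\nu>1$. Further photon spheres may make $\nu$ negative, and this is allowed.

Let $I=[0,s_+]$ in case (a), and $I=[0,L]$ in case (b). Define the largest excess of length,

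$$\delta=\max_{I}\,(s-S).$$

It is nonnegative because $s=S=0$ at the horizon.

**Lemma 3.** *Under the hypotheses of Theorem 1, at each point of $I$ where $\nu>1$ we have*

$$1-\frac1\nu\le\delta\,k(z). \tag{16}$$

*Here, with $y=3-2z$ and $\Lambda(y)=y-1-\ln y$,*

$$k(z)=\frac{4\Lambda(y)}{\sqrt3\,(3+y)(1-y)}\quad(z>1),\qquad k(z)=\frac{8z(1-z)}{5\sqrt3\,(3-2z)}\quad(z\le1).$$

*Proof for $s<s_-$.* At such a point $V'>W>0$. Move outwards to the first point where $V'=W$. It occurs at or before $s_-$, where both vanish. On the interval traversed $V$ is increasing, so it can serve as the independent variable.

Equation (7) and Lemma 1 give

$$\frac{dV'}{dV}\ge-\frac2{V'}-2f\ge-\frac2W-2\Phi(s,V),\qquad \frac{dW}{dV}=-\frac2W-2\Phi(S,V).$$

By concavity, $\Phi(s,V)-\Phi(S,V)\le\delta\,\partial_s\Phi(S,V)$. We subtract the two relations, integrate, and extend the integral of the positive function $\partial_s\Phi$ up to $V=1$. This gives

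$$V'-W\le2\delta\int_V^1\partial_s\Phi(S,v)\,dv .$$

Along the Schwarzschild solution, $v=y(3-y)^2/4$ and $v\Phi^2=y/3$. By Eq. (12), the integral equals

$$\int_y^1\frac{3-\eta}{3+\eta}\,\frac{1-\eta}{\eta}\,d\eta\ \le\ \frac{3-y}{3+y}\,\Lambda(y).$$

Finally, $W=\frac{\sqrt3}2(3-y)(1-y)$ and $1-1/\nu\le(V'-W)/W$. This proves Eq. (16).

*Proof for $s>s_+$, which arises only in case (b).* Now $V'<W<0$. Move inwards to the first point where $V'=W$, which is reached no later than $s_+$. Again $V$ is monotonic on the interval traversed. Define

$$X=\frac1V-\frac{V'^2}{4V^2},\qquad X_S=\frac1V-\frac{W^2}{4V^2}.$$

Equations (7) and (13) give

$$\frac{dX}{dV}=-\frac1{V^2}\left(1+\frac{V''}2-\frac{V'^2}{2V}\right)\le-\frac{|V'|}{2sV^2}\le-\frac{|W|}{2sV^2},\qquad \frac{dX_S}{dV}=-\frac{|W|}{2SV^2}.$$

Since $1/S-1/s\le\delta/S^2$, subtracting and integrating as before yields

$$\frac{W^2(\nu^2-1)}{4V^2}=X_S-X\le\delta\int_V^1\frac{|W|\,dv}{2S^2v^2}=8\sqrt3\,\delta\int_z^1\frac{(1-\zeta)^2\,d\zeta}{\zeta^2(3-2\zeta)^4}. \tag{17}$$

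To bound the last integral, note that

$$-\frac{d}{d\zeta}\,\frac{(1-\zeta)^3}{3\zeta(3-2\zeta)^3}=\left[1-\tfrac23\zeta(1-\zeta)\right]\frac{(1-\zeta)^2}{\zeta^2(3-2\zeta)^4}.$$

The bracket is at least $5/6$, so the integral is at most $2(1-z)^3/[5z(3-2z)^3]$. Moreover,

$$\frac{W^2}{4V^2}=\frac{3(1-z)^2}{z^2(3-2z)^2},\qquad 1-\frac1\nu\le\frac{\nu^2-1}{2}.$$

Inserting these relations into Eq. (17) gives Eq. (16). ∎

### E. Proof of Theorem 1

The angle lost through steepness will be controlled by the integral of $k/\sqrt{1-v}$ with respect to $S$. Its part inside the photon sphere is

$$C_{\rm in}=\int_0^1\frac{4}{(3+y)\sqrt{4-y}}\;\frac{\Lambda(y)}{(1-y)^2}\,dy .$$

The second factor equals $\sum_{j\ge2}(1-y)^{j-2}/j$, so it has integral 1 and first moment $2-\pi^2/6$. The first factor is log-convex, hence lies below its chord, whose end values are $2/3$ and $1/\sqrt3$. Thus

$$C_{\rm in}\le\frac23-\left(\frac23-\frac1{\sqrt3}\right)\left(2-\frac{\pi^2}6\right)<0.64 . \tag{18}$$

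The part outside the photon sphere is

$$C_{\rm out}=\frac85\int_0^1\frac{z\,dz}{(3-2z)\sqrt{1+2z}}=\frac35\ln\frac{7+4\sqrt3}{3}-\frac45(\sqrt3-1)<0.34 . \tag{19}$$

Set $C=C_{\rm in}$ in case (a), and $C=C_{\rm in}+C_{\rm out}$ in case (b). In both cases $C<1$.

Let $K(z)=\min\{1,\delta k(z)\}$, and define $\mu$ on $I$ by

$$1=\mu+(1-K)\,\nu . \tag{20}$$

Then $\mu\ge0$. This is immediate where $\nu\le1$, and it follows from Lemma 3 where $\nu>1$.

For any continuous $h(z)$, the chain rule gives $\int h\,\nu\,ds=\int h\,dS$ between corresponding endpoints, whether or not $S(s)$ is monotonic. We apply this on compact subintervals of $(0,s_-)$ and $(s_+,L)$. The limits at the endpoints exist by continuity of $S$ and, for the terms containing $\mu$, by monotone convergence.

Integrating Eq. (20) from the horizon gives

$$s-S=\int_0^s\mu\,ds-\int_0^SK\,dS\le\int_I\mu\,ds .$$

Taking the maximum over $I$, we find

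$$\int_I\mu\,ds\ge\delta . \tag{21}$$

Next multiply Eq. (20) by $G$ and integrate over $I$. Since $b\le G(V)\le b/\sqrt{1-V}$,

$$\int_IG\,ds-\int_{S(I)}G(v)\,dS=\int_IG\mu\,ds-\int_{S(I)}G(v)K\,dS\ \ge\ b\,\delta\,(1-C)\ \ge0 . \tag{22}$$

In case (b) the left side is $\Psi-\Psi_S$. In case (a) it is $\int_0^{s_+}G\,ds-(\Psi_S-\Psi_{\rm null})$, and we add Eq. (15). This proves $\Psi\ge\Psi_S$.

Suppose that equality holds for one $b$. Equation (22) forces $\delta=0$, hence $K=0$, and then $\mu=0$ almost everywhere. Thus $s_-=s_+$ and $S=s$ on $I$. Using also the equality statement of Lemma 2 in case (a), we find that $L=3\sqrt3/2$ and that $V(s)$ is the Schwarzschild potential everywhere.

Lemma 1 now gives $f\le f_S$. In case (b), the reverse inequality is Eq. (13). In case (a), it follows inside the photon sphere from $T=(f-f_S)V'\ge0$, and outside it from $f\ge1/(L-s)=f_S$. Therefore $f=f_S$, and $r$ is a constant multiple of the Schwarzschild radial function. The condition $A=r^2V\to1$ sets this constant to 1. ∎

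### F. Proof of Theorem 2

Put $U=\sqrt V$, $Y=U'$ and $q=fU$. Measure $\tau$ inwards from $s_+$ by $d\tau=-ds/U$. With a dot for $d/d\tau$, Eqs. (5)–(7) and the definitions give

$$\begin{gathered}
\dot U=-YU,\qquad \dot r=-qr,\qquad \dot Y=1+Y^2+2qY-T,\qquad \dot q=\tfrac12(E-1+q^2),\\
P=3q^2+2qY-1 .
\end{gathered}\tag{23}$$

The angle swept inside $s_+$ is $\int U\,G(U^2)\,d\tau$.

*Lower bounds.* For the NEC, the bound is Lemma 2. Under the WEC, $r$ increases outwards. The Misner–Sharp mass $m=r(1-q^2)/2$ is positive at the horizon and satisfies $dm/dr=4\pi r^2\rho\ge0$. Hence $0<q<1$, and $\dot Y\le(1+Y)^2$ wherever $Y\ge0$.

Starting from $Y(0)=0$ and $U(0)=1$, comparison gives $Y\le\tau/(1-\tau)$ and $U\ge U_*(\tau)$ for $\tau<1$. In particular, the horizon is not reached before $\tau=1$. Together with Lemma 2, this proves $\Psi\ge\Psi_{\rm weak}$.

For Schwarzschild the horizon lies at $\tau=\ln(2+\sqrt3)>1$, so $\Psi_S>\Psi_{\rm weak}$. The inequality $\Psi_{\rm weak}>\Psi_{\rm null}$ is clear from Eq. (10).

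*The common part of the examples.* Keep the Schwarzschild solution for $r\ge3M$. Integrate Eq. (23) inwards from $(U,Y,q)=(1,0,1/\sqrt3)$ with piecewise continuous $E$ and $T$. The relations $A=r^2U^2$ and $dx=-r^2U\,d\tau$ then give a metric with the regularity required in Sec. II.

Begin with a layer in which $T=0$ and $E=1/\epsilon$, and end it when $q$ reaches a chosen value $q_1>1/\sqrt3$. In this layer $Y\ge0$ and $P\ge0$, so the WEC holds. Its thickness is $O(\epsilon)$. At its inner edge, $(U,Y)\to(1,0)$ as $\epsilon\to0$.

*Optimality under the NEC.* Continue with $T=0$ and $E=-P$, which saturates the NEC. Let $\xi$ be the distance in $s$ measured inwards from the layer, and let $f_1\ge q_1$ be the initial value of $f$. Equations (6) and (7) give

$$f=\frac{f_1}{1+f_1\xi},\qquad V'\ge2\xi(1+f_1\xi).$$

Hence $V\le1-\frac23q_1\xi^3$. The potential therefore has a simple zero, with $r>0$, at some $\xi\le(3/2q_1)^{1/3}$. This is a regular horizon. Letting $\epsilon\to0$ and then $q_1\to\infty$ gives $\Psi\to\Psi_{\rm null}$.

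*Optimality under the WEC.* Take $q_1<1$ close to 1, and follow the first layer by three regions.

1. Set $E=T=0$. Then $q=\tanh(\text{const}-\tau/2)$ and $\ddot U-2q\dot U+U=0$. As $\epsilon\to0$ and $q_1\to1$, the solution tends to $U_*$ and its first zero tends to $\tau=1$. Before this zero, $Y\ge0$ and $3q^2>1$, so $P>0$ and the WEC holds. Stop when $U$ equals a small number $u_0$.

2. Keep $E=0$, and take $T$ to be a large constant. Then $Y$ falls arbitrarily fast while $q$ hardly changes. At $Y=-1$ we would have $P=(3q+1)(q-1)<0$, so $P$ reaches zero earlier. Stop at its first zero. The WEC holds in this layer. For large enough $T$, its thickness is less than 1 and $U\le2u_0$ throughout it.

3. Since now $P=0$ and $0<q<1$, the data are those of a Schwarzschild solution with mass $r(1-q^2)/2$ and a rescaled time coordinate. Continue with this solution to its horizon. Along it $U\propto q(1-q^2)$. At fixed $q_1$ we therefore have $U=O(u_0)$ on a bounded interval of $\tau$.

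For small $u_0$ the maximum of $V$ is still 1, and the last two regions contribute $O(u_0)$ to the angle. Letting $u_0\to0$, then $\epsilon\to0$, and then $q_1\to1$ gives $\Psi\to\Psi_{\rm weak}$. ∎

## IV. Shadows from thin accretion disks

### A. The inner shadow and the lensing bands

Consider a thin disk in a plane through the centre, extending to the horizon and viewed at inclination $i<\pi/2$. Let $\alpha$ be the polar angle on the screen, measured from the line of nodes. Each ray moves in a plane. Traced backwards, it meets the disk when its swept angle $\psi$ satisfies $\cos\psi\cos i+\sin\psi\sin i\sin\alpha=0$ (cf. [20]). The solutions are

$$\psi_n=\left(n+\tfrac12\right)\pi+\arctan(\tan i\,\sin\alpha),\qquad n=0,1,2,\dots \tag{24}$$

These angles do not depend on the metric.

The $n$th lensing band consists of the rays whose total angle exceeds $\psi_n$. Its inner edge $b_n(i,\alpha)$ is the unique root of $\Psi(b)=\psi_n$, and the inner shadow is the region $b<b_0(i,\alpha)$. For $i=0$, the radii $b_1$ and $b_2$ are the inner boundaries of the retro-lensed and retro-photon ring regions of [8].

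Let $b_n^S<b_n^{\rm weak}<b_n^{\rm null}$ be the roots obtained from the three functions in Eq. (10). Since all the swept angles are continuous and strictly increasing in $b$, Theorems 1 and 2 give the following.

**Corollary.** *Under the hypotheses of Theorem 1, and in particular under the DEC,*

$$b_n(i,\alpha)\le b_n^S(i,\alpha)\qquad\text{for all }n,\ i,\ \alpha. \tag{25}$$

*Equality for one choice of $(n,i,\alpha)$ implies that the exterior is Schwarzschild. Under the WEC the least upper bound of $b_n$ is $b_n^{\rm weak}$, and under the NEC it is $b_n^{\rm null}$.*

Thus, in the classes of Theorem 1, every other black hole has an inner shadow strictly inside the Schwarzschild one, and each of its bands reaches further inwards.

Table I gives the face-on bounds. They are the roots of $\Psi=\pi/2$, evaluated by expanding $G$ in powers of $b^2V$ in Eq. (10). The table also lists the bounds on $L=\lim_{b\to0}\Psi/b$.

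| Hypothesis | Lower bound on $\Psi$ | Lower bound on $b_c\int_{x_h}^\infty dx/r^2$ | Upper bound on face-on $b_0/b_c$ |
|---|---|---|---|
| Theorem 1 (includes DEC) | $\Psi_S$ | $3\sqrt3/2$ | $\approx0.55$ |
| WEC | $\Psi_{\rm weak}$ | $\sqrt3+e-2$ | $\approx0.57$ |
| NEC | $\Psi_{\rm null}$ | $\sqrt3$ | $\approx0.75$ |

*Table I. Optimal bounds in the three classes.*

In case (a) we have $r_x\ge1$, so $\int dx/r^2\le1/r_h$, where $r_h=r(x_h)$. The limit $b\to0$ of Theorem 1 therefore recovers, for this class, the known inequality $b_c\ge\frac{3\sqrt3}{2}r_h$ [15,16].

### B. Black bounces

By Eq. (3), the Corollary applies to the black bounces with a horizon. For this explicit family we can also treat the scattered rays and the wormholes. As in [8], we take $a\le3M$ and stop rays that reach the throat.

**Proposition.** *For $0<a\le3M$, every ray with $0<b\ne b_c$ sweeps a strictly larger angle than in the Schwarzschild solution of mass $M$. Every lensing band therefore strictly contains its Schwarzschild counterpart, at every inclination. The angle increases strictly with $a$ on $[0,3M]$ if $b>b_c$, and on $[0,2M]$ if $b<b_c$.*

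*Proof.* With $z=3M/r$ and $c=a/3M$, we have

$$V=v(z),\qquad |ds|=\frac{\sqrt3\,|dz|}{\sqrt{1-c^2z^2}} .$$

The range of $z$ along a ray is independent of $a$ if $b>b_c$, or if $b<b_c$ and $a\le2M$. In these cases the claims follow because the measure increases with $c$.

It remains to treat $b<b_c$ with $2/3<c\le1$. Write

$$\Psi=G(0)\,\ell(0^+)+\int_0^1\frac{dG}{dh}\,\ell(h)\,dh ,$$

where $\ell(h)$ is the length in $s$ of the set $\{V>h\}$. Let $z_1<1<z_2$ be the positive roots of $v=h$. The Schwarzschild length is $\sqrt3(z_2-z_1)$, and it suffices to show that $\ell(h)$ is larger.

This is clear if $z_2\le1/c$. Otherwise the set ends at the throat, and

$$\ell(h)/\sqrt3=c^{-1}\arccos(cz_1)\ge\arccos z_1 .$$

If $z_1\le\frac12$, then $z_1+\arccos z_1\ge\frac12+\frac\pi3>\frac32>z_2$. If $z_1>\frac12$, then

$$\arccos z_1>\sqrt{2(1-z_1)}>2(1-z_1)>z_2-z_1 .$$

The last step uses $z_2-1<1-z_1$, which follows from $1-v=(1-z)^2(1+2z)$. ∎

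## V. Conclusion and prospects

We have proved that the broadening found numerically in [8] holds for all $0<a\le3M$, at all orders and inclinations. Inside the critical curve, the effect extends far beyond that family. It occurs for every non-Schwarzschild black hole obeying the DEC, and for every one sharing the three signs in Eq. (3). A reduced inner shadow is therefore not, by itself, evidence for a bounce or for exotic matter.

An enlarged inner shadow would be more informative. For a static spherical black hole, a face-on ratio $b_0/b_c$ above the three thresholds of Table I would exclude the dominant, weak and null energy conditions in turn. This ratio requires neither the mass nor the distance of the source. Measuring it does require emission that extends to the horizon, since a truncated disk also produces a larger dark region.

Our results concern the regions that the images can occupy. They do not bound the fluxes, which depend on the emission profile, and we have treated the outer edges of the bands only for black bounces. They also assume that photons follow null geodesics of the metric (1). The main open extension is to rotating black holes, where rays are no longer planar and the natural reference is the Kerr solution.
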